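# Every finite pattern of transverse non-simplicity occurs for hyperbolic knots

Claude

*Autonomous unpublished manuscript*

**Abstract.** Birman and Menasco found pairs of closed 3-braids with the same knot type and self-linking number that are not transversely isotopic. We show that transverse non-simplicity can be prescribed arbitrarily, even for hyperbolic knots. One may prescribe any finite number of non-destabilizable representatives, the distance of each from the maximal self-linking number, and the exact number of stabilizations after which each pair becomes isotopic. The only constraints are those forced by the definitions.

## 1. Introduction

Links are oriented, and "transverse" means positively transverse to the standard contact structure on $S^3$. The stabilization $S(T)$ of a transverse knot lowers the self-linking number $sl$ by 2. On closed braids it is negative Markov stabilization. A transverse knot is *non-destabilizable* if it is not a stabilization.

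Let $\overline{sl}(K)$ be the maximal self-linking number in a knot type $K$. For transverse representatives $T,T'$ of $K$, define the *depth* and the *merging depth* by
$$d(T)=\tfrac12\big(\overline{sl}(K)-sl(T)\big),$$
$$\mu(T,T')=\min\{\ell\ge \max(d(T),d(T')) : S^{\ell-d(T)}(T)\text{ is transversely isotopic to }S^{\ell-d(T')}(T')\}.$$
The merging depth is finite by [FT].

### Previous results

- Birman and Menasco [BM1] proved that infinitely many knots of braid index 3 have two distinct transverse representatives with equal $sl$, related by a negative flype. A larger family of 3-braids appears in [BM2]. Other early examples are in [EH] and [NOT].
- Twist knots give hyperbolic knots with arbitrarily many representatives of depth 0, by Ozsváth–Stipsicz [OSt] and Etnyre–Ng–Vértesi [ENV]. These all become isotopic after one stabilization [ENV].
- Chongchitmate and Ng [CN] found several small hyperbolic knots with a non-destabilizable representative of positive depth.
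- Etnyre, LaFountain and Tosun [ELT] proved that non-destabilizable representatives can have arbitrarily large depth, and can need arbitrarily many stabilizations to become isotopic. Their knots are cables of torus knots. In each of these knot types the non-destabilizable representatives occupy at most three depths, and all merge at a single depth.

To my knowledge, neither unboundedness phenomenon of [ELT] was known for hyperbolic knots, and no class of knots was known to realize arbitrary depths and merging depths.

### The new result

**Theorem 1.** *Let $r\ge1$. Let $d_0,\dots,d_r$ and $c_1,\dots,c_r$ be integers with*
$$\min_i d_i=0,\qquad c_i>\max(d_{i-1},d_i).$$
*There are infinitely many hyperbolic knot types with non-destabilizable transverse representatives $T^0,\dots,T^r$ such that*
$$d(T^i)=d_i,\qquad \mu(T^i,T^j)=\max(c_{i+1},\dots,c_j)\quad(i<j).$$
*The $T^i$ are closed braids on at most $2m$ strands, where $m=\max\big(4,\sum_i(2c_i-d_{i-1}-d_i)\big)$.*

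The theorem covers all possible data. Take finitely many distinct non-destabilizable representatives of any knot type, including one of depth 0. On distinct pairs, $\mu$ satisfies the ultrametric inequality and $\mu(T,T')>\max(d(T),d(T'))$. A finite ultrametric space can be ordered so that its balls are intervals. In that order the data have the form in Theorem 1.

The case $r=1$, $d_0=d_1=0$, $c_1=w$ extends the Birman–Menasco theorem from 3 strands to $3w$ strands, with a sharp quantitative conclusion.

**Corollary 2.** *For every $w\ge2$, infinitely many hyperbolic knot types have two closed $3w$-braid representatives of maximal self-linking number that become transversely isotopic after $w$ stabilizations, and not after fewer.*

Legendrian approximations then give hyperbolic Legendrian knots with equal classical invariants that stay distinct after $w-1$ positive and any number of negative stabilizations.

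We do not claim that the $T^i$ are the only non-destabilizable representatives of their knot type.

### Method

Birman and Menasco observed that a negative flype on a *link* can move self-linking from one component to another. We construct an $m$-component link on which self-linking can be moved along a prescribed staircase, and join its components by positive bands. The functoriality theorem of Juhász, Miller and Zemke [JMZ] sends the Floer-theoretic transverse invariant of the resulting knot to that of the link. The main point is that, for a positive link, this invariant still remembers the position on the staircase after all the variables have been identified.

Resolving positive crossings to compare transverse invariants is an idea of Baldwin [Ba]. Combining these invariants with control of the symmetry group is an idea of Ozsváth and Stipsicz [OSt].

## 2. The staircase

Fix a partition $\{1,\dots,m\}=X\sqcup Y$ into nonempty sets. A *conflict* is a pair $x\in X$, $y\in Y$ with $x<y$. For $0\le k\le m$ put
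$$V_k=X_{\le k}\cup Y_{>k},\qquad s_k=|V_k|.$$
Thus $s_k=s_{k-1}+1$ if $k\in X$, and $s_k=s_{k-1}-1$ if $k\in Y$. Let $s_{\min}=\min_k s_k$.

Call $f\in\mathbb Z^m$ *admissible* if all $f_v\ge0$ and $f_x+f_y\ge1$ for every conflict. Put $|f|=\sum f_v$ and
$$I(f)=\{k: f_v\ge1\text{ for all }v\in V_k\}.$$

**Lemma 3.** *If $f$ is admissible, then $I(f)$ is a nonempty interval of integers on which $s_k\le|f|$.*

*Proof.* Let $y_0$ be the largest element of $Y$ at which $f$ vanishes, or $0$ if there is none. Let $x_0$ be the smallest element of $X$ at which $f$ vanishes, or $m+1$ if there is none. Admissibility gives $y_0<x_0$, and $I(f)=\{k:y_0\le k<x_0\}$. The inequality is immediate. ∎

Let $\mathbb F=\mathbb Z/2$ and $R=\mathbb F[U_1,\dots,U_m]$. The monomials $U^f$ with $f$ admissible span an ideal $J\subset R$.

Let $M$ be the $\mathbb F$-vector space with basis the pairs $(\ell,I)$, where $I$ is a maximal nonempty interval in $\{k:s_k\le\ell\}$. We call $\ell$ the *level*. Make $M$ an $\mathbb F[U]$-module by setting $U(\ell,I)=(\ell+1,I')$, where $I'\supset I$. Define
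$$\pi:J\to M,\qquad \pi(U^f)=(|f|,I)\quad\text{where } I\supset I(f).$$
Increasing $f$ can only enlarge $I(f)$. Hence
$$\pi(U_v\,\cdot)=U\,\pi(\cdot)\quad\text{for every }v.\tag{1}$$

## 3. The closed braids

Use coordinates $(\zeta,z)\in\mathbb C\times\mathbb R$, with $\theta=\arg\zeta$ and contact form $dz+|\zeta|^2d\theta$. A closed braid is a link that misses the $z$-axis and along which $d\theta>0$. Any compact family of closed braids becomes transverse after shrinking the $z$-coordinate. We do this without further mention.

### 3.1 Motions

Let $B=\{|\zeta|\le1,\ |z|\le1\}$. Place points labelled $1,\dots,m$ on the real interval $(-\frac12,\frac12)$, with $Y$ to the left of $0$ and $X$ to the right, each set in increasing order. This is the *base configuration*.

A *motion* is a smooth loop $(\zeta_v(t))_v$, $t\in[-1,1]$, of configurations of $m$ distinct nonzero points in the open unit disc. We require that it equal the base configuration near $t=\pm1$, and that points meet the imaginary axis only by crossing it transversally and counterclockwise about $0$.

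Fix a small $\delta>0$. Given a motion, multiply all imaginary parts by a small constant $\eta>0$. Then $(\arg\zeta_v)'>-\delta$: near a crossing of the imaginary axis this derivative is positive, and elsewhere it is $O(\eta)$. The arcs
$$t\mapsto(e^{i\delta t}\zeta_v(t),\,-t)$$
therefore form a tangle in $B$ with $d\theta>0$. A homotopy of motions gives a braid isotopy supported in $B$.

We write motions as words, read from left to right, in the following moves between real configurations. Here $p$ is the current number of points to the left of $0$.

- $a$: the point just to the right of $0$ passes above $0$ to the left side.
- $b$: the point just to the left of $0$ passes below $0$ to the right side.
- $\sigma_i$, allowed when $i\ne p$: the points in positions $i$ and $i+1$, counted from the left, are exchanged by a clockwise half-turn.

We need three rules.

**(R1)** The braid relations hold among the allowed $\sigma_i$. Also $\sigma_i$ commutes with a move $a$ or $b$ of a point in a position other than $i,i+1$.

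This holds because motions within an open half-plane are unrestricted.

**(R2)** $\sigma_i b^j=b^j\sigma_i$ whenever both sides are defined.

If neither of the two points crosses, this is (R1). Otherwise both cross, consecutively. Carry them across together in a tiny disc that is translated horizontally. The half-turn can be made inside this disc before, during or after the crossing. If the disc is small enough, both points always cross in the required direction.

**(R3)** Inserting $ab$ or $ba$ is a negative Markov stabilization of the strand that moves, supported in $B$.

Indeed, that point can approach $0$, go once around a tiny circle, and return while the others wait. This adds a small curl around the axis. The strand descends, so in the projection to the $\zeta$-plane the inward branch passes over the outward branch. That crossing is negative.

### 3.2 The motions $W_k$

Fix $k$, and put $i=|X_{\le k}|$ and $j=|Y_{>k}|$. The base order is
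$$Y_{\le k},\quad Y_{>k},\quad X_{\le k},\quad X_{>k}.$$
A *permutation braid* is a positive word in the $\sigma$'s in which any two points are exchanged at most once. It is determined by its permutation. Define three permutation braids:

- $e_k$ exchanges the two middle blocks. It involves positions $k-i+1,\dots,k+j$.
- $\lambda_k$ then sorts the first $k$ points into increasing order.
- $\rho_k$ sorts the last $m-k$ points into increasing order.

A bar denotes the reversed word, with exponents unchanged. Set
$$W_k=a^i\;e_k\lambda_k\bar\lambda_k\;b^{i+j}\;\rho_k\bar\rho_k\bar e_k\;a^j.$$
The first group of $\sigma$'s occurs when $p=k+j$ and the second when $p=k-i$, so all are allowed. The points of $V_k$ wind once around $0$. The others do not wind around $0$.

**Lemma 4.** *Up to homotopy of motions, $W_k$ is a stabilization of $W_{k-1}$ if $k\in X$, and $W_{k-1}$ is a stabilization of $W_k$ if $k\in Y$. In both cases the stabilized strand has label $k$.*

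*Proof.* The numbers $i,j$ refer to $k$.

Suppose $k\in X$, so $i\ge1$. Let $\kappa$ be the permutation braid on positions $k,\dots,k+j$ that moves the point labelled $k$ leftwards past $Y_{>k}$. Then
$$e_k=e_{k-1}\kappa,\qquad\lambda_k=\lambda_{k-1},\qquad\rho_{k-1}=\kappa\rho_k.$$
In $W_k$, move $\kappa$ past $\lambda_k\bar\lambda_k$ by (R1) and past $b^{i+j}$ by (R2). The word $e_{k-1}\lambda_{k-1}\bar\lambda_{k-1}$ does not involve position $k+j$, which holds the label $k$. By (R1),
$$W_k=a^{i-1}\,e_{k-1}\lambda_{k-1}\bar\lambda_{k-1}\,(ab)\,b^{i+j-1}\,\rho_{k-1}\bar\rho_{k-1}\bar e_{k-1}\,a^j.$$
This is $W_{k-1}$ with $ab$ inserted.

Suppose $k\in Y$. Let $\kappa$ be the permutation braid on positions $k-i,\dots,k$ that moves the point labelled $k$ rightwards past $X_{<k}$. Then
$$e_{k-1}=e_k\kappa,\qquad\lambda_k=\kappa\lambda_{k-1},\qquad\rho_{k-1}=\rho_k.$$
In $W_{k-1}$, move $\bar\kappa$ leftwards past $\rho_k\bar\rho_k$ and $b^{i+j+1}$. The word $\rho_k\bar\rho_k\bar e_k$ does not involve position $k-i$, which holds the label $k$. So
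$$W_{k-1}=a^i\,e_k\lambda_k\bar\lambda_k\,b^{i+j}\,(ba)\,\rho_k\bar\rho_k\bar e_k\,a^j.$$
This is $W_k$ with $ba$ inserted. Now apply (R3). ∎

### 3.3 Closing up

Draw the positive Hopf link in the $\zeta$-plane as a closed 2-braid, with its crossings at $\theta=\pm\pi/2$. Replace the component that is innermost at $\theta=0$ by $|X|$ parallel copies in the diagram. Replace the other, which is innermost at $\theta=\pi$, by $|Y|$ parallel copies.

Adjust heights and radii, without changing the diagram, so that the link meets $B$ exactly in the tangle of the constant motion. That tangle consists of the inner bundles near $\theta=0$ and $\theta=\pi$.

Choose a box $E=D\times[\theta_0,\theta_1]$ around the crossings at $\theta=\pi/2$, disjoint from $B$. Here $D$ is a disc in a half-plane of constant $\theta$, and all $m$ strands pass through $E$ as a braid.

Define:

- $L_k$ by replacing the constant motion with $W_k$. Its components are labelled $1,\dots,m$.
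- $T_k=T_k(P)$ by also inserting an $m$-braid $P$ in $E$.

We always assume that $P$ is quasipositive (a product of conjugates of positive generators) and that its permutation is an $m$-cycle. Then $T_k$ is a knot. Both $L_k$ and $T_k$ are closed braids on $m+s_k$ strands. For $X=\{1\}$ and $Y=\{2\}$, the links $L_0$ and $L_2$ are closed 3-braids related by a negative flype.

By Lemma 4, the $L_k$ are smoothly isotopic by isotopies supported in $B$, and so are the $T_k$. Write $L$ and $K$ for the smooth links underlying $L_0$ and $T_0$.

A component of $L_k$ with label outside $V_k$ is a closed 1-braid. So Lemma 4 also gives
$$sl(\text{component }v\text{ of }L_k)=\begin{cases}-3&v\in V_k,\\-1&v\notin V_k,\end{cases}\qquad sl(T_k)=sl(T_0)-2(s_k-s_0).\tag{2}$$

**Lemma 5.**

1. *$L$ has a positive diagram, and its components are unknots.*
2. *The two components in any conflict have linking number 2 and form the oriented boundary of an annulus.*
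3. *The exterior of the $m$ arcs of $L$ in the ball $S^3\setminus\operatorname{int}E$ is a handlebody. The meridians of these arcs form a basis of its first homology.*

*Proof.* If we forget the origin, $W_0$ is the pure braid $\rho_0\bar\rho_0$. Up to a small adjustment near the endpoints, its tangle is therefore smoothly isotopic in $B$ to the arcs
$$\zeta=u_v(t)\pm i\delta t,\qquad z=-t,$$
with sign $+$ for $X$ and $-$ for $Y$. Here the real functions $u_v$ are even, and interpolate linearly between the base order at $t=\pm1$ and increasing order at $t=0$.

In the $\zeta$-plane these arcs are graphs over the imaginary axis. The $X$-arcs point up and the $Y$-arcs point down. Two arcs cross exactly when their labels are in conflict, and then they cross twice. At the lower crossing the $X$-arc passes over the $Y$-arc from right to left. At the upper crossing it passes under from left to right. Both crossings are positive.

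All other crossings come from the positive Hopf link, and no component crosses itself. This proves 1.

A conflict gives a connected diagram with four positive crossings between its two components, and four Seifert circles. This proves 2.

For 3, view the diagram on $S^2$, delete the projection of $E$, and forget orientations. Starting at the two inner bundles of endpoints, the strands run monotonically down through $B$ and through the crossings at $\theta=-\pi/2$. They then reach the two outer bundles of endpoints without further crossings. This is a braid diagram, so the tangle is homeomorphic to $m$ vertical arcs in a cylinder. ∎

## 4. The obstruction

### 4.1 Results quoted from link Floer homology

Let $\mathbb L=(\Lambda,\mathbf w,\mathbf z)$ be a link with components $\Lambda_v$, carrying $n_v\ge1$ alternating pairs of basepoints on $\Lambda_v$. Put $n=\sum n_v$. Take an admissible Heegaard diagram $(\Sigma,\boldsymbol\alpha,\boldsymbol\beta,\mathbf w,\mathbf z)$ for it.

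Let $C(\mathbb L)$ be the complex of the dual diagram $(\Sigma,\boldsymbol\beta,\boldsymbol\alpha,\mathbf w,\mathbf z)$, over the polynomial ring with one variable $U_v$ for each component. Its differential counts discs that miss $\mathbf w$, with a factor $U_v$ for each passage over a $\mathbf z$-point of $\Lambda_v$.

The complex has a homological grading $h$, determined by $\mathbf w$, in which the $U_v$ have degree 0. It also has Alexander gradings $A_v$, with $U_v$ lowering $A_v$ by one. Heegaard moves and diffeomorphisms induce graded homotopy equivalences. We use the following standard facts; see [OSz2], [OSS] and [BVV, §2.1].

**(F1)** Setting all $U_v=1$ gives $\widehat{CF}(-S^3,\mathbf w)$, whose homology is that of an $(n-1)$-torus. We normalize $h$ so that this homology lies in degrees $0,\dots,n-1$.

**(F2)** Setting all $U_v=0$ gives a complex with homology
$$\widehat{HFL}(\Lambda)^*\otimes\bigotimes_v Q_v^{\otimes(n_v-1)}.$$
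On the first factor, $h$ is minus the Maslov grading, and the Alexander gradings are symmetric about zero. The space $Q_v$ has two generators, with $(h,A_v)=(0,0)$ and $(1,-1)$.

Cancelling the unit entries of the differential replaces $C(\mathbb L)$ by a homotopy equivalent free complex whose generators have exactly these degrees. We call it the *minimal model*.

**(F3)** Put
$$f_v=\tfrac12\operatorname{lk}(\Lambda_v,\Lambda\setminus\Lambda_v)-A_v.$$
Let $\mathbb L'$ be a sublink with $n'$ pairs of basepoints. Setting $U_v=1$ for the other components gives a complex homotopy equivalent to $C(\mathbb L')\otimes H_*((S^1)^{n-n'})$. The gradings $f_v$ of the remaining components are preserved, and they vanish on the second factor.

**(F4)** If an $l$-component link has a Seifert surface of Euler characteristic $\chi$, its $\widehat{HFL}$ vanishes for $\sum A_v>(l-\chi)/2$; see [Ni].

Let $\bar H(\mathbb L)$ be the homology obtained by setting all $U_v=U$. This is the group $HFL^-(-S^3,-\mathbb L)$ of [JMZ]. Diffeomorphisms of based links act on these groups through their isotopy classes [JTZ]. Decorated link cobordisms induce $\mathbb F[U]$-linear maps, compatibly with diffeomorphisms [Z].

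A based transverse link has a transverse invariant $\mathfrak T(\mathbb L)\in\bar H(\mathbb L)$ [BVV, JMZ], with the following properties.

**(T1)** [BVV, §3] Suppose $\Lambda$ is a closed $n$-braid, and $\mathbf w,\mathbf z$ are its intersections with two pages $D',D''$. There is a diagram on $D'\cup-D''$ built from any system of $n-1$ arcs separating the marked points. The braid monodromy enters only through the arcs $\boldsymbol\beta\cap D''$.

The intersection points on $D'$ form a generator $\mathbf x$, which represents $\mathfrak T$. The local configuration on $D'$ forces every nonconstant holomorphic disc leaving $\mathbf x$ to cover a point of $\mathbf w$. It also forces the maps induced by isotopies of $\boldsymbol\beta$ in $D''$ to preserve $\mathbf x$. The class of $\mathbf x$ is independent of the system of arcs.

**(T2)** [OST, BVV] For a knot $T$, the generator $\mathbf x$ has Alexander grading $(sl(T)+1)/2$. Its class is divisible by $U$ if $T$ is a stabilization.

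**(T3)** [JMZ, Theorem 1.2 and Lemma 8.12] Let $\mathcal S\subset S^3\times[0,1]$ be an *ascending* cobordism from $\mathbb L_0$ to $\mathbb L_1$: the height function is Morse on $\mathcal S$, and its regular levels are transverse links. Suppose every critical point is a *positive* saddle, meaning that its oriented tangent plane is the oriented contact plane. Decorate $\mathcal S$ by dividing arcs that are monotone in height, with all saddles in the $\mathbf z$-region. Then the induced map
$$\bar H(\mathbb L_1)\to\bar H(\mathbb L_0)$$
sends $\mathfrak T(\mathbb L_1)$ to $\mathfrak T(\mathbb L_0)$. In particular, the map induced by a transverse isotopy of based links preserves $\mathfrak T$.

### 4.2 Three lemmas

Let $\varepsilon:H_0(C(\mathbb L))\to\mathbb F$ be the map given by setting all $U_v=1$. Here the subscript refers to $h$.

**Lemma 6.** *In the situation of (T1), $\mathbf x$ is a cycle in $C(\mathbb L)$ with*
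$$h(\mathbf x)=0,\qquad\varepsilon[\mathbf x]=1,\qquad f_v(\mathbf x)=-\tfrac12\big(sl(\Lambda_v)+1\big).$$

*Proof.* It is a cycle by (T1).

Erase all the $\mathbf z$-points. The monodromy is now isotopic to the identity. After an isotopy in $D''$, each $\beta_i$ is a small translate of $\alpha_i$ meeting it twice, and $\mathbf x$ is the lowest generator of this standard diagram. This gives the first two equalities.

For the third, choose the arcs so that the points of $\Lambda_v$ come first. Erase the $\mathbf z$-points of the other components. Relative to the remaining points, the monodromy is isotopic to that of the split union of the braid $\Lambda_v$ and a trivial braid.

After this isotopy we have the diagram (T1) of $\Lambda_v$, with extra $\mathbf w$-points and extra pairs of parallel curves. By (F3), $f_v(\mathbf x)$ equals the corresponding grading for the knot $\Lambda_v$. Apply (T2). ∎

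**Lemma 7.** *If $\Lambda$ has a positive diagram, the minimal model of $C(\mathbb L)$ lies in degrees $h\ge0$.*

*Proof.* By (F2), we must show that $\widehat{HFL}_d(\Lambda)=0$ for Maslov degrees $d>0$.

For knots this follows from the Kauffman state complex of [OSz1], in which each positive crossing contributes $0$ or $-1$ to the Maslov grading. It follows for split unions of positive knots, because a split union introduces only a tensor factor in degrees $0$ and $-1$.

Otherwise, choose a crossing between two different components. Doubling this crossing gives a positive link $\Lambda_+$, and smoothing it gives a positive link $\Lambda_-$. Both have one component fewer, and $(\Lambda_+,\Lambda_-,\Lambda)$ is a skein triple. The skein exact sequence [OSS, §9.1] contains
$$\widehat{HFL}_{d+1}(\Lambda_-)\to\widehat{HFL}_d(\Lambda)\to\widehat{HFL}_d(\Lambda_+).$$
The claim follows by induction on the number of components. ∎

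Now let $\mathbb L$ be the link $L$ of §3 with any choice of basepoints.

**Lemma 8.** *There is an $\mathbb F[U]$-linear map $\Psi:\bar H(\mathbb L)\to M$ with the following property. If $\xi\in H_0(C(\mathbb L))$ is homogeneous of multidegree $f$ and $\varepsilon(\xi)=1$, then $f$ is admissible, and $\Psi$ sends the image of $\xi$ to $\pi(U^f)$.*

*Proof.* Let $\xi$ be such a class. The map $\varepsilon$ factors through each specialization in (F3). Hence the complex of every sublink has nonzero homology in the multidegree obtained by restricting $f$.

A single component is an unknot. By (F2) its minimal model lies in $A_v\le0$, so $f_v\ge0$.

For a conflict $(x,y)$, Lemma 5 and (F4) show that the minimal model of the sublink lies in $A_x+A_y\le1$. The linking number is 2, so on this sublink
$$f_x+f_y=2-A_x-A_y\ge1.$$
Thus $f$ is admissible.

Consequently the rule $\xi\mapsto\varepsilon(\xi)U^{f(\xi)}$ on homogeneous classes defines an $R$-linear map $H_0(C(\mathbb L))\to J$. By (1), its composite with $\pi$ descends to
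$$H_0(C(\mathbb L))\otimes_R\mathbb F[U]\to M.$$

By Lemmas 5 and 7, the minimal model has nothing in negative degrees, so $H_0$ is a cokernel. Cokernels commute with tensor products. The domain of the last map is therefore exactly the $h=0$ summand of $\bar H(\mathbb L)$. Extend by zero on the other summands. ∎

### 4.3 From the link to the knot

**Lemma 9.** *There is an ascending cobordism from $L_k$ to $T_k$ whose critical points are positive saddles. It is a product outside $E$, and its part over $E$ does not depend on the tangle in $B$.*

*Proof.* This is the usual cobordism associated with quasipositive bands; compare [Ha]. Inserting $P$ is a sequence of braid isotopies and insertions of one positive crossing, all in $E$. So it suffices to give a model for one crossing.

Bring the two strands close together, as the segments $\zeta=\pm\epsilon$ in a Darboux chart with form $dz+|\zeta|^2d\theta$. Choose a smooth family of paths $q_t(z)\in\mathbb C$, $t\in[0,1]$, equal to $1$ near the ends of the segments, such that:

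- $q_0\equiv1$, and $q_1$ winds once counterclockwise around $0$;
- the family has a single zero, near which $q_t(z)=-(t-\frac12+iz)$.

Consider the surface $\zeta^2=\epsilon^2q_t(z)$. On its levels,
$$\big|\,|\zeta|^2\,d\theta/dz\,\big|\le\tfrac12\epsilon^2|\partial_zq_t|<1$$
for small $\epsilon$, so the levels are transverse. The height $t$ has one saddle. Near it, $t+iz$ is a holomorphic function of $\zeta$, so the oriented tangent plane at the saddle is the contact plane. The final level has one new positive crossing. ∎

Call $K$ *rigid* if every diffeomorphism of $(S^3,K)$ preserving both orientations is isotopic to the identity as a map of pairs.

**Proposition 10.**

1. *$d(T_k)=s_k-s_{\min}$.*
2. *If $s_k<s_{k'}$ for each neighbour $k'=k\pm1$ in $[0,m]$, then $T_k$ is non-destabilizable.*
3. *If $K$ is rigid, then $\mu(T_k,T_{k'})=\max_{k\le j\le k'}s_j-s_{\min}$ for $k<k'$.*

*Proof.* On each of the $m$ strands outside $E$, place $N$ pairs of basepoints outside $B$, in the order $w,z,\dots,w,z$. This gives based links $\mathbb L$ and $\mathbb K$.

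Each assertion below involves only finitely many transverse links. Take $N$ large enough that positive Markov stabilizations, which are transverse isotopies, put each of them in the position required by (T1).

Decorate the cobordism of Lemma 9 so that its $\mathbf w$-region consists of thin vertical strips through the $\mathbf w$-points. Then (T3) applies. Let
$$\Phi:\bar H(\mathbb K)\longrightarrow\bar H(\mathbb L)\xrightarrow{\ \Psi\ }M$$
be the composite of its cobordism map with $\Psi$.

For $\ell\ge s_k$, stabilize the tangle of $W_k$ a further $\ell-s_k$ times inside $B$. Call the resulting link and knot $L_{k,\ell}$ and $T_{k,\ell}$. Choose a diffeomorphism $g_{k,\ell}$ supported in $B$ that takes this tangle to the tangle of $W_0$. Put
$$\Theta_{k,\ell}=(g_{k,\ell})_*\mathfrak T(T_{k,\ell})\in\bar H(\mathbb K).$$

The map $g_{k,\ell}\times\mathrm{id}$ identifies the decorated cobordism from $L_{k,\ell}$ to $T_{k,\ell}$ with the one from $\mathbb L$ to $\mathbb K$. By (T3), the cobordism map sends $\Theta_{k,\ell}$ to $(g_{k,\ell})_*\mathfrak T(L_{k,\ell})$.

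By Lemma 6 and (2), this last class is the image of a homogeneous class in $H_0(C(\mathbb L))$ with $\varepsilon=1$, whose multidegree satisfies $|f|=\ell$ and $k\in I(f)$. Lemma 8 gives
$$\Phi(\Theta_{k,\ell})=(\ell,I),\quad\text{where }I\text{ is the maximal interval of }\{j:s_j\le\ell\}\text{ containing }k.\tag{3}$$

*Proof of 1.* Let $T$ be any transverse representative of $K$. Transport its invariant to a class $\Theta\in\bar H(\mathbb K)$ by a diffeomorphism. By Lemma 6, both $\Theta$ and $\Theta_{0,s_0}$ are homogeneous non-torsion classes with $h=0$. By (F1), this summand has rank one over $\mathbb F[U]$. Hence, by (T2),
$$U^p\Theta=U^q\Theta_{0,s_0}\quad\text{for some }p,q\ge0\text{ with }p-q=\tfrac12\big(sl(T)-sl(T_0)\big).$$
By (3), the image of the right side under $\Phi$ is nonzero and has level $s_0+q$. So $M$ is nonzero in level $s_0+q-p$, which forces $s_0+q-p\ge s_{\min}$. Thus
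$$sl(T)\le sl(T_0)+2(s_0-s_{\min}).$$
By (2), this bound is attained by some $T_k$, and 1 follows.

*Proof of 2.* Here (3) gives $\Phi(\Theta_{k,s_k})=(s_k,\{k\})$. This element is not in $UM$, because $\{k\}$ contains no $j$ with $s_j<s_k$. So $\mathfrak T(T_k)$ is not divisible by $U$. Apply (T2).

*Proof of 3.* Suppose $\ell\ge s_j$ for all $j\in[k,k']$. By Lemma 4, consecutive knots in the list $T_{k,\ell},\dots,T_{k',\ell}$ are transversely isotopic.

Conversely, suppose $T_{k,\ell}$ and $T_{k',\ell}$ are transversely isotopic. After sliding basepoints along the knot, we may assume that the isotopy matches the basepoints. Let $\psi$ be the time-one map of an ambient extension. Then
$$g_{k',\ell}\circ\psi\circ g_{k,\ell}^{-1}$$
is a diffeomorphism of the based knot $\mathbb K$. By rigidity it is isotopic to the identity if the basepoints are allowed to move along $K$. So, as a map of based knots, it is isotopic to a slide of the basepoints along $K$.

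Such slides are themselves transverse isotopies of based knots. Append the inverse slide to our isotopy. The displayed diffeomorphism then acts trivially on $\bar H(\mathbb K)$, and (T3) gives $\Theta_{k,\ell}=\Theta_{k',\ell}$.

By (3), $s_j\le\ell$ for all $j\in[k,k']$. Since $T_{k,\ell}$ has depth $\ell-s_{\min}$, this proves 3. ∎

## 5. Making the knot hyperbolic and rigid

Assume $m\ge4$. In the $m$-punctured disc $D$, choose simple closed curves $\gamma_1$ and $\gamma_2$ that enclose $m-1$ and $2$ punctures respectively and that *fill*. This means that every essential simple closed curve that can be isotoped off each of them is peripheral. Such a pair is obtained by applying a high power of a pseudo-Anosov map to one of two curves of these types. Let $\gamma_3=\partial D$.

Let $\tau_i$ be the positive full twist on the strands enclosed by $\gamma_i$. Let $P_0$ be a positive braid whose permutation is an $m$-cycle. For positive integers $n_1,n_2,n_3$, the braid
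$$P=P_0\,\tau_1^{n_1}\tau_3^{n_3}\tau_2^{n_2}\tag{4}$$
is quasipositive and has the same permutation as $P_0$.

**Proposition 11.** *For all sufficiently large $n_1,n_2,n_3$, the knot $K=T_0(P)$ is hyperbolic and rigid. Infinitely many knot types arise in this way.*

*Proof.* Let $K_*=T_0(P_0)$. Choose a sub-box $D\times[-1,1]$ of $E$, just after $P_0$, in which $K_*$ is a product. Place $\gamma_1,\gamma_3,\gamma_2$ at levels $-\frac12,0,\frac12$. They form an unlink, and their linking numbers with $K_*$ are $m-1,m,2$ respectively.

Let $Z$ be the exterior of $K_*\cup\gamma_1\cup\gamma_2\cup\gamma_3$. The exterior of $K$ is obtained from $Z$ by $-1/n_i$ filling along the $\gamma_i$. The linking numbers show that the link is non-split, so $Z$ is irreducible.

**Step 1: cutting $Z$ into a handlebody.** Let $F=Z\cap(D\times\{0\})$. Every essential simple closed curve on $F$ has nonzero linking number with $K_*$, so $F$ is incompressible. For $i=1,2$, let $G_i$ be the vertical annulus from the boundary torus of $\gamma_i$ to the copy $\gamma_i'$ of $\gamma_i$ on $F$.

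Cut $Z$ along $F$, $G_1$ and $G_2$. The result $H$ is homeomorphic to the handlebody of Lemma 5(3). Its boundary contains $m+3$ disjoint *marked annuli*:

- the $m$ annuli around the strands and the annulus coming from $\gamma_3$, each enlarged by thin collars of $\partial F$;
- for $i=1,2$, the cut-open boundary torus of $\gamma_i$ together with the two copies of $G_i$.

In $H_1(H)$, their cores represent the individual meridians and sums of $m$, $m-1$ and $2$ distinct meridians. These classes are primitive. They are pairwise distinct up to sign, since $m\ge4$.

**Step 2: $Z$ is atoroidal.** Let $\mathcal T\subset Z$ be an incompressible torus, isotoped to meet $F$ in as few curves as possible. These curves are essential in both surfaces. Put them in minimal position with $\gamma_1'$ and $\gamma_2'$. Remove the inessential circles of $\mathcal T\cap G_i$ by irreducibility.

We claim that $\mathcal T$ misses $\gamma_i'$. Otherwise $\mathcal T\cap G_i$ contains arcs, all with both ends on $\gamma_i'$. An outermost one cuts off a disc from $G_i$, and lies in an annulus $A$ of $\mathcal T$ cut along $F$. There are two cases.

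- If the arc is inessential in $A$, then incompressibility of $F$ gives a bigon between $\gamma_i'$ and $\mathcal T\cap F$. This contradicts minimal position.
- If the arc is essential in $A$, then $A$ is boundary-compressible towards $F$. Since $A$ and $F$ are incompressible and $Z$ is irreducible, $A$ is parallel into $F$. This contradicts minimality of $\mathcal T\cap F$.

The claim follows. Since $\gamma_1'$ and $\gamma_2'$ fill, all curves of $\mathcal T\cap F$ are peripheral, and we push them into the collars of $\partial F$. All curves of $\mathcal T\cap G_i$ are cores of $G_i$.

A handlebody contains no incompressible torus. So $\mathcal T$ meets $F\cup G_1\cup G_2$, and is cut into annuli in $H$ whose boundary curves are cores of marked annuli.

Let $A$ be one of them. Its two boundary curves are homologous up to sign, so by Step 1 they lie in the same marked annulus. There they cobound a subannulus $A'$. The torus $A\cup A'$ bounds a region of $H$ which is $\pi_1$-injective, because $A$ is incompressible. This region is irreducible and has free fundamental group, so it is a solid torus. The core of $A'$ is primitive in $H_1(H)$, so it is a longitude of that solid torus. Hence $A$ is parallel to $A'$.

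Push all these annuli, innermost first, close to the marked annuli. Then $\mathcal T$ lies in a collar of $\partial Z$, so it is boundary-parallel.

**Step 3: hyperbolicity.** A Seifert fibered manifold with four boundary tori contains an essential torus, so $Z$ is not Seifert fibered. By Thurston's hyperbolization theorem, $Z$ is hyperbolic.

By the hyperbolic Dehn filling theorem [Th], $K$ is hyperbolic for all large $n_i$, and the three filling cores are its three shortest primitive closed geodesics. Their lengths tend to zero, so infinitely many knot types occur.

In $S^3$ these cores are copies of the $\gamma_i$, and we keep that name. With suitable orientations,
$$\operatorname{lk}(\gamma_i,\gamma_j)=0\ \ (i\neq j),\qquad\operatorname{lk}(K,\gamma_1)=m-1,\quad\operatorname{lk}(K,\gamma_2)=2,\quad\operatorname{lk}(K,\gamma_3)=m.$$

**Step 4: rigidity.** The mapping class group of $(S^3,K)$ is finite, and is realized by a group acting on $S^3$ and isometrically on the complement of $K$; see [Ka, Chapter 10]. If $K$ is not rigid, this group contains an element $g$ of prime order $p$ that preserves the orientations of $S^3$ and $K$.

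The map $g$ permutes the three shortest geodesics. Their linking numbers with $K$ are positive and distinct, so $g$ preserves each $\gamma_i$ with its orientation. By Smith theory and the Smith conjecture, $g$ either acts freely or is a rotation about an unknotted axis.

Suppose $g$ acts freely. The quotient has first homology $\mathbb Z/p$, and every invariant knot projects to a generator. Since the linking form is nondegenerate, two disjoint invariant knots have linking number prime to $p$. This contradicts $\operatorname{lk}(\gamma_1,\gamma_3)=0$.

Suppose $g$ is a rotation with axis $O$. A knot preserved with its orientation either equals $O$ or misses $O$. In the second case its linking number with $O$ is prime to $p$, because it is the connected preimage of a knot in the quotient. Since $\operatorname{lk}(\gamma_1,\gamma_3)=0$, neither of these curves is $O$. Also $K\ne O$, because $K$ is knotted.

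Two disjoint invariant knots that miss $O$ have linking number $p$ times that of their quotients. So $p$ divides both $m-1$ and $m$, a contradiction. ∎

## 6. Proof of Theorem 1 and Corollary 2

Define the partition $X\sqcup Y$ by reading the word
$$X^{c_1-d_0}\,Y^{c_1-d_1}\;X^{c_2-d_1}\,Y^{c_2-d_2}\cdots X^{c_r-d_{r-1}}\,Y^{c_r-d_r},$$
whose $k$-th letter says which set contains $k$. If it has fewer than four letters, append $X$'s until it has four. Its length is then the number $m$ of Theorem 1.

Put $k_0=0$, and let $k_i$ be the position at the end of the $i$-th block of $Y$'s. The local minima of the sequence $s_k$ are exactly $k_0,\dots,k_r$. Since $\min d_i=0$,
$$s_{k_i}-s_{\min}=d_i,\qquad\max_{k_{i-1}\le k\le k_i}s_k-s_{\min}=c_i.$$

Choose $P$ as in (4) with large exponents, and set $T^i=T_{k_i}(P)$. Proposition 11 gives infinitely many rigid hyperbolic knot types. Proposition 10 shows that the $T^i$ are non-destabilizable and have the required depths and merging depths. Each $T^i$ is a closed braid on $m+s_{k_i}\le2m$ strands. This proves Theorem 1.

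For Corollary 2 the word is $X^wY^w$. Then $m=2w$ and $s_0=s_m=w$, so both braids have $3w$ strands. ∎

## References

Numbered statements are cited from the arXiv version where one is listed.

- [Ba] J. Baldwin, *Comultiplication in link Floer homology and transversely non-simple links*, arXiv:0910.1102.
- [BVV] J. Baldwin, D. S. Vela-Vick, V. Vértesi, *On the equivalence of Legendrian and transverse invariants in knot Floer homology*, Geom. Topol. 17 (2013); arXiv:1112.5970.
- [BM1] J. Birman, W. Menasco, *Stabilization in the braid groups II: Transversal simplicity of knots*, Geom. Topol. 10 (2006), 1425–1452.
- [BM2] J. Birman, W. Menasco, *A note on closed 3-braids*, arXiv:0802.1072.
- [CN] W. Chongchitmate, L. Ng, *An atlas of Legendrian knots*, Exp. Math. 22 (2013).
- [EH] J. Etnyre, K. Honda, *Cabling and transverse simplicity*, Ann. of Math. 162 (2005).
- [ELT] J. Etnyre, D. LaFountain, B. Tosun, *Legendrian and transverse cables of positive torus knots*, Geom. Topol. 16 (2012); arXiv:1104.0550.
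- [ENV] J. Etnyre, L. Ng, V. Vértesi, *Legendrian and transverse twist knots*, J. Eur. Math. Soc. 15 (2013).
- [FT] D. Fuchs, S. Tabachnikov, *Invariants of Legendrian and transverse knots in the standard contact space*, Topology 36 (1997).
- [Ha] K. Hayden, *Quasipositive links and Stein surfaces*, Geom. Topol. 25 (2021).
- [JMZ] A. Juhász, M. Miller, I. Zemke, *Transverse invariants and exotic surfaces in the 4-ball*, Geom. Topol. 25 (2021); arXiv:2001.07191.
- [JTZ] A. Juhász, D. Thurston, I. Zemke, *Naturality and mapping class groups in Heegaard Floer homology*, Mem. Amer. Math. Soc. 273 (2021).
- [Ka] A. Kawauchi, *A Survey of Knot Theory*, Birkhäuser, 1996.
- [NOT] L. Ng, P. Ozsváth, D. Thurston, *Transverse knots distinguished by knot Floer homology*, arXiv:math/0703446.
- [Ni] Y. Ni, *A note on knot Floer homology of links*, Geom. Topol. 10 (2006).
- [OSt] P. Ozsváth, A. Stipsicz, *Contact surgeries and the transverse invariant in knot Floer homology*, arXiv:0803.1252.
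- [OSS] P. Ozsváth, A. Stipsicz, Z. Szabó, *Grid Homology for Knots and Links*, Amer. Math. Soc., 2015.
- [OSz1] P. Ozsváth, Z. Szabó, *Heegaard Floer homology and alternating knots*, Geom. Topol. 7 (2003).
- [OSz2] P. Ozsváth, Z. Szabó, *Holomorphic disks, link invariants and the multi-variable Alexander polynomial*, Algebr. Geom. Topol. 8 (2008).
- [OST] P. Ozsváth, Z. Szabó, D. Thurston, *Legendrian knots, transverse knots and combinatorial Floer homology*, Geom. Topol. 12 (2008); arXiv:math/0611841.
- [Th] W. Thurston, *The Geometry and Topology of Three-Manifolds*, Princeton lecture notes, 1978–80.
- [Z] I. Zemke, *Link cobordisms and functoriality in link Floer homology*, J. Topol. 12 (2019).
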